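# Exact condensates across the chiral bosonic transition of the Floquet anisotropic Haldane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the bonds of a honeycomb lattice generates an anisotropic Haldane model, in which bosons are predicted to pass from a zero-momentum to a finite-momentum condensate. This prediction rests on a two-mode ansatz. We minimize the Gross-Pitaevskii energy over all states of the two-dimensional lattice, uniformly in the volume. For small $g=Un$, we prove that the minimizer is exactly uniform up to the line $8t_2^2=t_1(3t_1+g)$. Beyond this line it is exactly one of two plane waves, up to a threshold that is sharp as $g\to0$. For $t_2\gtrsim t_1+t_1^2/g$ it is exactly a period-four stripe with locked relative phase. The continuous transition is preempted when $g\ge 3t_1/5$. A small change of the drive phases gives a first-order transition located at $t_2=t_1/\sqrt2$ for every $g$. The weak-coupling solution also describes the Bose-Hubbard ground state at large filling, with errors independent of the volume.

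## I. Introduction

Periodic driving gives cold atoms access to band structures with artificial gauge fields. Shaken lattices have realized the Haldane model [1,2] and bands with two minima, where bosons condense at finite momentum [3]. The band alone does not determine such a condensate, because interactions decide how the minima are occupied.

Plekhanov, Roux and Le Hur [4] showed that modulated nearest-neighbor hoppings produce an anisotropic Haldane model. They found a second-order transition from a zero-momentum (ZM) to a finite-momentum (FM) condensate at $t_2=\sqrt{3/8}\,t_1$. Using a two-mode ansatz for weak interactions, they predicted that bosons first occupy one minimum and later both. They assigned two Goldstone modes to the regime $t_2\gg t_1$.

Related methods have been applied to the isotropic Haldane model [5,6], to flux ladders [7] and to spin-orbit-coupled gases [8,9]. Reference [8] found a density above which the plane-wave phase disappears. Commensurate locking of ladder condensates has been studied by bosonization [10,11]. Rigorous results exist for trapped spin-orbit-coupled gases [12] and for the scalar Gross-Pitaevskii equation at positive density [13]. We know of no published proof that a plane wave with spontaneous sublattice imbalance is the global minimizer in such a lattice model.

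The obstacle is that the two minima are not related to the interaction in a convex way. The Hartree potential of a condensate in one minimum lowers the other minimum. The usual Luttinger-Tisza argument [14] therefore does not apply directly.

In this work we remove the ansatz. The main observation is that a state of low kinetic energy nearly obeys a linear recurrence, and so does its local density matrix. The interaction is a quadratic form in that matrix, so it can be bounded by a second Fourier transform. This identifies the minimizers exactly, including at the critical point. We also find two regimes where the picture of Ref. [4] must be changed.

Section II defines the model and the candidate states. Section III solves the transition at weak coupling, and Sec. IV the FM phase at large $t_2$. Section V treats strong interactions, and Sec. VI the quantum ground state. Two technical estimates are given in the Appendices.

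## II. Effective anisotropic Haldane model

### A. Energy functional

Label the vertical $AB$ bonds by $X=(m,y)\in(\mathbb Z/L)^2$, with $L$ and $m+y$ even, and put $e_\pm=(1,\pm1)$. The effective Hamiltonian of Ref. [4] is

$$
\begin{aligned}
\hat H={}&-t_1\sum_X\Big(\hat a_X^\dagger\hat b_X+\sum_\pm \hat a_X^\dagger\hat b_{X+(\pm1,1)}+\text{h.c.}\Big)\\
&+t_2\sum_{X,\pm}\Big(i\hat a_X^\dagger\hat a_{X+e_\pm}-i\hat b_X^\dagger\hat b_{X+e_\pm}+\text{h.c.}\Big)+\frac U2\sum_i\hat n_i(\hat n_i-1).
\end{aligned}\tag{1}
$$

We take $t_2\ge0$, set $t_1=1$, and write

$$\kappa=4t_2,\qquad \tau=\kappa^2/4-1,\qquad g=Un,$$

where $n$ is the filling. The Gross-Pitaevskii energy per particle $\mathcal E$ is obtained by replacing $(\hat a,\hat b)$ with $\sqrt n\,(a,b)$ in the normal-ordered Hamiltonian. Introduce

$$a=u+iv,\qquad b=u-iv,\qquad \Phi=(u,v)^T,$$

$$\rho=|\Phi|^2=\tfrac12(|a|^2+|b|^2),\qquad M=-2\,\mathrm{Im}(u^*v)=\tfrac12(|a|^2-|b|^2).$$

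With $\langle\cdot\rangle$ the average over $X$,

$$\mathcal E_\gamma=\langle\Phi^\dagger\mathsf H_1\Phi\rangle+\frac g2\langle\rho^2+\gamma M^2\rangle .\tag{2}$$

The physical energy is $\mathcal E=\mathcal E_1$. The auxiliary values $0\le\gamma<1$ are used in Sec. III E. A *minimizer* is a global minimizer under the constraint $\langle\rho\rangle=1$.

For momentum $k=(p,q)$, write $c=\cos p$, $s=\sin p$ and $w=\cos q$. Then

$$\mathsf H_t(k)=-\begin{pmatrix}t+2cw&2c\sin q+i\kappa sw\\ 2c\sin q-i\kappa sw&-t-2cw\end{pmatrix},\tag{3}$$

where $t$ is the hopping on the vertical bonds. The eigenvalues are $\pm(t^2+4c^2+4tcw+\kappa^2s^2w^2)^{1/2}$. The momenta $(p,q)$ and $(p+\pi,q+\pi)$ are identified.

We also need a slightly more general drive. Give the vertical bonds the modulation phase $0$ and the slanted bonds the phases $\pm\vartheta$. The first-order Floquet formula of Ref. [4] gives $t_2=(V^2/2\omega)\sin\vartheta$ and a horizontal hopping $\lambda t_2$, with $\lambda=-2\cos\vartheta$. In Eq. (3) this replaces

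$$\kappa sw\ \longrightarrow\ \kappa s(w-\lambda c).\tag{4}$$

Model (1) has $\lambda=0$, and the isotropic model has $\lambda=1$.

### B. Plane waves and stripes

Let $\varphi_\pm=(\cos\frac\theta2,\mp i\sin\frac\theta2)^T$. The plane waves $e^{\pm iKm}\varphi_\pm$ have $M=\pm\sin\theta$. Among all plane waves with $M^2=\sigma$, the lowest energy is

$$e(\sigma)=-\sqrt{1-\sigma}-2\sqrt{1+\tau\sigma}+\frac g2(1+\gamma\sigma).\tag{5}$$

It is attained at $q=0$, with $\sigma=\sin^2\theta$ and

$$\tan K=\frac\kappa2\tan\theta,\qquad \cos K=\sqrt{\frac{1-\sigma}{1+\tau\sigma}} .\tag{6}$$

This is the lattice counterpart of the plane-wave solution in Ref. [8].

The function $e$ is strictly convex. From now on $\sigma$ denotes its minimum point and $e_*$ its minimum value. Since $e'(0)=\frac12(1+g\gamma)-\tau$, we have $\sigma>0$ exactly when $\kappa^2>6+2g\gamma$. For $\gamma=1$ we call this threshold

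$$\kappa_c=\sqrt{6+2g}.$$

The value $\sigma$ is nondecreasing in $\kappa$ and nonincreasing in $g$. A subscript $0$ on $\sigma$ or $K$ refers to $g=0$. The equation $\sigma_0=1/3$ reduces to $8\tau^2-\tau-3=0$, so it holds at

$$t_2^*=\tfrac18\sqrt{17+\sqrt{97}}\approx0.648 .$$

This is the boundary between the two FM regimes predicted in Ref. [4].

The competing states are the standing waves

$$\Phi_X=\sqrt2\,\big(\cos\tfrac\theta2\cos(pm+\phi),\ \sin\tfrac\theta2\sin(pm+\phi)\big)^T .\tag{7}$$

They have $M=0$ and $\rho=1+\cos\theta\cos(2pm+2\phi)$. For $0<p<\pi/2$ their energy is

$$-(1+2\cos p)\cos\theta-\kappa\sin p\sin\theta+\frac g2\Big(1+\frac12\cos^2\theta\Big).\tag{8}$$

For $p=\pi/2$ and $\phi=\pm\pi/4$, the density modulation vanishes on every site. With $\cos\theta=(1+\kappa^2)^{-1/2}$, we call these two states the *locked stripes*. Their energy is

$$e_S=-\sqrt{1+\kappa^2}+g/2 .\tag{9}$$

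## III. The ZM–FM transition at weak coupling

### A. Global minimizers

**Theorem 1.** Take $\gamma=1$.

*(a)* For every $\delta>0$ there is $g_0>0$ with the following property. If $0<g\le g_0$ and $\sigma\le\frac13-\delta$, then on every torus every normalized state satisfies $\mathcal E\ge e_*$. Equality holds only if, up to a global phase,

$$(a_X,b_X)=e^{\pm iKm}\Big(\sqrt{1\pm\sqrt\sigma},\ \sqrt{1\mp\sqrt\sigma}\Big).\tag{10}$$

*(b)* Fix $t_2>t_2^*$. As $L\to\infty$ and then $g\to0$,

$$\min\mathcal E=-\sqrt{5+4\tau+1/\tau}+\frac g4(3-\sigma_0)+o(g),$$

and all minimizers satisfy $\langle M^2\rangle\to0$.

Part (a) covers the whole interval $0\le t_2\le\bar t$, for any $\bar t<t_2^*$, with a single $g_0$. The bound is attained whenever $K$ is an allowed momentum, and $\min\mathcal E\to e_*$ as $L\to\infty$. The transition therefore lies exactly on the line

$$8t_2^2=t_1(3t_1+Un).\tag{11}$$

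To first order in $U$, this agrees with the Landau coefficients of Ref. [4].

The transition is of second order. With $\tau_c=(1+g)/2$, Eq. (5) gives just above it

$$\sigma\simeq\frac{4(\tau-\tau_c)}{1+2\tau_c^2},\qquad e_*\simeq-3+\frac g2-\frac{2(\tau-\tau_c)^2}{1+2\tau_c^2}.$$

The second-neighbor currents on the two sublattices have magnitudes $2nt_2(1\pm\sqrt\sigma)\cos K$. Part (b) shows that the threshold $1/3$ is sharp: as $g\to0$, the order parameter $\langle M^2\rangle$ drops from $1/3$ to $0$ at $t_2^*$.

### B. Expansion around the plane waves

Until the end of Sec. III D assume

$$0\le g,\gamma\le1,\qquad \kappa^2\ge6+2g\gamma,\qquad \sigma\le\frac1{1+2\gamma}-\delta .\tag{12}$$

These parameters form a compact set. The constants $C$ below depend only on $\delta$.

Put $t=1+g\gamma\cos\theta$. The condition $e'(\sigma)=0$ reads $t=2\tau\cos K$. Together with Eq. (6), it gives

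$$(t+2\cos K,\ \kappa\sin K)=\Omega\,(\cos\theta,\sin\theta)$$

for some $\Omega>0$. Thus $\varphi_\pm$ is a zero mode of $Q=\Omega+\mathsf H_t$ at $k=(\pm K,0)$. Moreover,

$$\det Q=4\tau(c-\cos K)^2+4tc(1-w)+\kappa^2s^2(1-w^2).\tag{13}$$

We may choose $c\ge0$. Hence $Q\ge0$, and these are its only zero modes. Write $\mathcal Q=\langle\Phi^\dagger Q\Phi\rangle$.

Now introduce the real symmetric matrices

$$S_X=\mathrm{Re}\,\Phi_X\Phi_X^\dagger,\qquad S_*=\mathrm{diag}(\cos^2\tfrac\theta2,\sin^2\tfrac\theta2),\qquad D_X=S_X-S_* .$$

Both plane waves have $D=0$. Since $\rho=\mathrm{tr}\,S$ and $M^2=4\det S$, the interaction is $\frac g2W(S)$ with the quadratic form

$$W(S)=(\mathrm{tr}\,S)^2+4\gamma\det S .$$

Its expansion around $S_*$ is

$$W(S)=1+\gamma\sigma+2(1+\gamma)(\rho-1)-2\gamma\cos\theta\,(|u|^2-|v|^2-\cos\theta)+W(D).$$

The term in $|u|^2-|v|^2$ changes the vertical hopping from $1$ to $t$. We obtain the exact identity

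$$\mathcal E_\gamma=e_*+\mu(\langle\rho\rangle-1)+F,\qquad F=\mathcal Q+\frac g2\langle W(D)\rangle,\tag{14}$$

where $\mu=g(1+\gamma)-\Omega$. The form $W$ is indefinite, so the sign of $F$ is not evident.

**Proposition.** Under (12), there is $g_0>0$ such that for $0<g\le g_0$ every field $\Phi$, normalized or not, satisfies

$$F\ge\big(\mathcal Q+g\langle|D|^2\rangle\big)/C .\tag{15}$$

Here $|D|$ is the Frobenius norm. The next two subsections prove this.

### C. Recurrence for the local density matrix

Set $\nu=\kappa/(\Omega+t+2\cos K)$, so that $\tan\frac\theta2=\nu\sin K$, and define

$$T=\begin{pmatrix}\cos K&-1/\nu\\ \nu\sin^2K&\cos K\end{pmatrix},\qquad r_{X,\pm}=\Phi_{X+e_\pm}-T\Phi_X .\tag{16}$$

The matrix $T$ is real, has determinant one, and satisfies $T\varphi_\pm=e^{\pm iK}\varphi_\pm$. It remains regular at the transition, where it becomes a Jordan block. Appendix A shows that

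$$\Omega\,\langle|r_+|^2+|r_-|^2\rangle\le C\mathcal Q .\tag{17}$$

Let $\mathcal TD=TDT^T$. Because $T$ is real and $\mathcal TS_*=S_*$,

$$|D_{X+e_+}-\mathcal TD_X|^2\le C(\rho_X+\rho_{X+e_+})\,|r_{X,+}|^2 .\tag{18}$$

Extend $W$ to complex symmetric matrices as the Hermitian form

$$W(D)=|D_{11}+D_{22}|^2+4\gamma\big(\mathrm{Re}\,D_{11}^*D_{22}-|D_{12}|^2\big).$$

This form is positive on every eigenvector of $\mathcal T$:

- For $0<K<\pi/2$, the eigenvalues $1$ and $e^{\pm2iK}$ are distinct. Their eigenvectors are $S_*$ and $\varphi_\pm\varphi_\pm^T$. On these, $W$ equals $1+\gamma\sigma$ and $1-(1+2\gamma)\sigma\ge\delta$, respectively.
- For $K=0$, the only eigenvector is $\mathrm{diag}(1,0)$, on which $W=1$.

As in Finsler's lemma [15], it follows that there are $0<\alpha\le1$ and $C$ such that

$$W(D)+C|zD-\mathcal TD|^2\ge\alpha|D|^2\quad\text{for all }D\text{ and all }|z|=1 .\tag{19}$$

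Otherwise there would be parameters in (12), and $z_j,D_j$ of unit norm, with $W(D_j)+j|z_jD_j-\mathcal TD_j|^2\le1/j$. A subsequence would converge to an eigenvector with $W\le0$, which is impossible.

Apply Eq. (19) to each Fourier component of $D_X$, with $z=e^{ik\cdot e_+}$. Equations (17) and (18) then give

$$\langle W(D)\rangle\ge\alpha\langle|D|^2\rangle-C\,(\max_X\rho_X)\,\mathcal Q .\tag{20}$$

### D. Control of large densities

It remains to remove the factor $\max\rho$. Consider

$$G=\tfrac12\mathcal Q+\tfrac g2\langle P\rangle,\qquad P=W(D)-\tfrac\alpha2|D|^2 .$$

Split $P=P_4+P_2+P_0$ according to the degree in $\Phi$. Since $\det S\ge0$ and $|S|\le\rho$, we have $P_4\ge\rho^2/2$ and $|P_2|\le C\rho$. Hence $G$ attains its unconstrained minimum at some field $\Phi$.

Fix a site $X_0$ and let $\chi_X=\exp[-\sqrt g\,\mathrm{dist}(X,X_0)]$, using the graph distance for the steps $\pm e_\pm$. Stationarity in the direction $\chi^2\Phi$ gives

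$$g\sum_X\chi_X^2(2P_4+P_2)=-\mathrm{Re}\,(\chi^2\Phi,Q\Phi),$$

where $(\cdot,\cdot)$ is the $\ell^2$ product. The IMS localization identity [16] reads

$$\mathrm{Re}\,(\chi^2\Phi,Q\Phi)=(\chi\Phi,Q\chi\Phi)+\tfrac12\sum_{X,Y}(\chi_X-\chi_Y)^2\,\Phi_X^\dagger Q_{XY}\Phi_Y .$$

The first term is nonnegative. In the second, only neighbors contribute, and for them $(\chi_X-\chi_Y)^2\le Cg\chi_X^2$. Therefore $\sum\chi^2\rho^2\le C\sum\chi^2\rho$. By the Cauchy-Schwarz inequality,

$$\rho_{X_0}^2\le\sum\chi^2\rho^2\le C\sum\chi^2\le C/g .$$

The minimizer of $G$ thus has $\max\rho\le Cg^{-1/2}$, in any volume. Equation (20) now gives

$$\min G\ge\tfrac12(1-C\sqrt g)\,\mathcal Q\ge0$$

for small $g$. So $G\ge0$ for every field. Since $F=G+\frac12\mathcal Q+\frac{g\alpha}4\langle|D|^2\rangle$, the Proposition follows. ∎

### E. Proof of Theorem 1

*Part (a).* Let $\kappa\ge\kappa_c$. Equations (14) and (15) give $\mathcal E\ge e_*$, and equality requires $\mathcal Q=0$ and $D=0$. If $K=0$, this forces the uniform state. If $K>0$, then $\Phi=A_+e^{iKm}\varphi_++A_-e^{-iKm}\varphi_-$, and

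$$S=(|A_+|^2+|A_-|^2)S_*+2\,\mathrm{Re}\big(A_+A_-^*e^{2iKm}\varphi_+\varphi_+^T\big).$$

The three eigenvectors of $\mathcal T$ are linearly independent, so $D=0$ forces $A_+A_-=0$.

For $\kappa<\kappa_c$, define $F=\mathcal E+3-g/2-(g-3)(\langle\rho\rangle-1)$. This is affine in $\kappa$ and agrees with Eq. (14) at $\kappa_c$, where it is nonnegative. At $\kappa=0$ it equals

$$\langle\Phi^\dagger(3+\mathsf H_1)\Phi\rangle+\frac g2\langle(\rho-1)^2+M^2\rangle,\tag{21}$$

which is nonnegative and vanishes only on the uniform state. Interpolation proves the claim.

*Part (b).* Here $\sigma_0>1/3$, so $\gamma_0=(1-\sigma_0)/(2\sigma_0)<1$. Let $-\Omega_0=-\sqrt{5+4\tau+1/\tau}$ be the bottom of the band. For $\gamma<\gamma_0$, the Proposition applies at small $g$. Every normalized state therefore obeys

$$\mathcal E=\mathcal E_\gamma+\frac g2(1-\gamma)\langle M^2\rangle\ge-\Omega_0+\frac g2\big[1+\gamma\sigma_0+(1-\gamma)\langle M^2\rangle\big]-o(g).$$

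The standing wave (7), with $p\to K_0$ and $\sin^2\theta=\sigma_0$, has limiting energy $-\Omega_0+\frac g2(1+\gamma_0\sigma_0)$. Letting $\gamma\uparrow\gamma_0$ proves both statements. ∎

## IV. FM phase at large second-neighbor hopping

In Ref. [4], the two condensates at $t_2\gg t_1$ have independent phases unless impurities or quantum fluctuations couple them. In fact the relative phase is already locked at mean-field level.

**Theorem 2.** There is an absolute constant $C_0$ such that, for every $g>0$ and $\kappa\ge C_0(1+1/g)$, every normalized state satisfies $\mathcal E\ge e_S$. Equality holds only for the two locked stripes, up to a global phase. They exist whenever $4$ divides $L$.

The condensate momentum is thus pinned at exactly $\pm\pi/2$, and the only continuous degeneracy is the global phase.

The scale $\kappa\sim1/g$ is optimal. For large $\kappa$, the standing wave at $p=K_0$ gains $2\kappa^{-3}(1+o(1))$ in kinetic energy relative to $e_S$. By Eq. (8) it loses $\frac g4\kappa^{-2}(1+o(1))$ in interaction energy. It therefore wins in large volumes if $g\kappa$ is a fixed number below $8$.

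### A. An auxiliary band

In this section $C$ is an absolute constant and $\kappa\ge4$. Put $t=1$, $K=\pi/2$ and $\Omega=\sqrt{1+\kappa^2}$. Let $Q$ be $\Omega+\mathsf H_1$ with the replacement (4), for $\lambda=2/\kappa^2$. At $w=\pm1$,

$$\det Q=c^2\Big[\kappa^2-4-\frac4{\kappa^2}\mp4c+\frac{4c^2}{\kappa^2}\Big].\tag{22}$$

For other $w$, the determinant is the linear interpolation of these values plus $\kappa^2s^2(1-w^2)$. For $\kappa\ge4$ the bracket is at least $\kappa^2/3$, so

$$\det Q\ge\frac{\kappa^2}6(c^2+1-w^2).\tag{23}$$

By Appendix A, Eq. (17) holds again, with $\nu=\kappa/(\Omega+1)$. Subtracting the auxiliary hopping gives, for normalized states of model (1),

$$\mathcal E-e_S=\mathcal Q+\frac g2I-\frac J\kappa,\qquad I=\langle(\rho-1)^2+M^2\rangle,\qquad J=\langle\mathrm{Re}(u^*v'-v^*u')\rangle .\tag{24}$$

A prime denotes the value at $X'=X+e_++e_-$. We show that $J$ is a lattice difference up to second-order errors.

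### B. Locking of the relative phase

Put $\tilde v=v/\nu$, so that $T$ acts as $(u,\tilde v)\mapsto(-\tilde v,u)$. Define

$$R=|u|^2+|\tilde v|^2,\qquad A=|u|^2-|\tilde v|^2,\qquad B=2\,\mathrm{Re}\,u^*\tilde v .$$

Then $\rho=(\Omega R+A)/(\Omega+1)$, and $T$ preserves $R$ and reverses $A$.

Consider the three sites $X$, $X+e_+$ and $X'$. Let $\epsilon=|r_{X,+}|+|r_{X+e_+,-}|$. Let $\eta$ be $|M_X|$ plus the sum of $|\rho-1|$ over the three sites. Since $T^2=-1$, we have $\Phi'=-\Phi+O(\epsilon)$.

Suppose first that $\rho\le2$ on all three sites. Adding and subtracting the densities at $X$ and $X+e_+$ gives

$$|R-R_*|\le C(\eta+\epsilon),\qquad |A|+|A'|\le C\kappa(\eta+\epsilon),\qquad R_*=1+1/\Omega .\tag{25}$$

Let $\tilde a=u+i\tilde v$ and $\tilde b=u-i\tilde v$. Then $\tilde b^*\tilde a=A+iB$, while $|\tilde a|^2$ and $|\tilde b|^2$ equal $R\pm M/\nu$. Also $J=\nu\langle j\rangle$, where

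$$2j=\mathrm{Im}(\tilde a^*\tilde a')-\mathrm{Im}(\tilde b^*\tilde b').$$

Both imaginary parts are $O(\epsilon)$, and both real parts are $-R_*+O(\eta+\epsilon)$. Hence

$$AB'-BA'=\mathrm{Im}\big[\tilde a^*\tilde a'\,(\tilde b^*\tilde b')^*\big]=-2R_*j+O\big((\eta+\epsilon)\epsilon\big).$$

On the other hand,

$$AB'-BA'=(A+A')(B'-B)+AB-A'B',$$

and $B'-B=O(\epsilon)$. By Eq. (25), the quantity $\hat\jmath=j+(AB-A'B')/(2R_*)$ satisfies $|\hat\jmath|\le C\kappa(\eta+\epsilon)\epsilon$.

If instead one of the three densities exceeds $2$, then $|\hat\jmath|\le C\eta^2$, because $\hat\jmath$ has degree four in the fields.

Now $\langle\hat\jmath\rangle=\langle j\rangle$, $\langle\eta^2\rangle\le CI$ and $\langle\epsilon^2\rangle\le C\mathcal Q/\kappa$. Combining the two cases,

$$\frac{|J|}\kappa\le\Big(\frac g4+\frac C\kappa\Big)I+\frac C\kappa\Big(1+\frac1g\Big)\mathcal Q .$$

For $C_0$ large, Eq. (24) gives $\mathcal E-e_S\ge\mathcal Q/2+gI/8$.

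Equality requires $\Phi_X=T^m\Phi_0$, $\rho=1$ and $M=0$. Then $A=0$, $R=R_*$ and $\tilde v=\pm u$, which are the locked stripes. ∎

## V. Effect of strong interactions on the transition

### A. Preemption of the continuous transition

Equation (5) predicts a continuous transition for every $g$. This prediction already fails at moderate coupling, including the value $Un=t_1$ used for the ZM excitation spectra in Ref. [4].

**Theorem 3.** Let $12$ divide $L$.

*(a)* The uniform state is never a minimizer for $t_2>1/\sqrt2$.

*(b)* For $g\ge3/5$, it ceases to be a minimizer strictly before the line (11), while it is still a strict local minimum up to its phase. On each such torus the transition is of first order.

*(c)* For $g\ge1$, no plane wave of nonzero momentum is a minimizer, for any $t_2$.

*Proof.* (a) The uniform state has energy $-3+g/2$, which exceeds $e_S$ when $\kappa^2>8$.

(b) For $g>1$ we have $\kappa_c^2>8$, so part (a) applies. For $3/5\le g\le1$, take Eq. (8) with $p=\pi/3$ and $\cos\theta=5/8$. At $\kappa=\kappa_c$ this state lies below the uniform one if

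$$\sqrt{117(6+2g)}>28+\tfrac{25}{16}g .$$

This holds at $g=3/5$ and at $g=1$, and hence between them by concavity. The uniform state therefore stops being a minimizer at some $\kappa_Z<\kappa_c$.

Appendix B shows that it is a nondegenerate local minimum, up to its phase, for all $\kappa<\kappa_c$. As $\kappa\downarrow\kappa_Z$, a subsequence of minimizers must then converge to a different minimizer. The energy of that state is affine in $\kappa$. It exceeds $-3+g/2$ at $\kappa=0$ and equals it at $\kappa_Z$. Its slope is thus negative, so $\min\mathcal E$ has a kink.

(c) If $\tau\le(1+g)/2$, the unique best plane wave is the uniform state. Otherwise $\tau>1$, and

$$\frac g2-e(\sigma)\le1-\sigma+2\sqrt{1+\tau\sigma}.$$

For $\tau\ge2$, the right side is at most $2\sqrt{1+\tau}<\sqrt{5+4\tau}$. For $1<\tau<2$ it is at most $1+\tau+1/\tau$. This is again below $\sqrt{5+4\tau}$, because

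$$\tau^2\big[(1+\tau+1/\tau)^2-5-4\tau\big]=(\tau^2-1)(\tau^2-2\tau-1)<0 .$$

Since $5+4\tau=1+\kappa^2$, in both cases $e_S<e_*$. ∎

### B. A drive with an exactly located transition at all couplings

**Theorem 4.** Choose $\cos\vartheta=-1/8$, that is, $\vartheta\approx97^\circ$ instead of $90^\circ$, and let $4$ divide $L$. For every $g>0$, the uniform state is the unique minimizer for $t_2<1/\sqrt2$, up to its phase. A first-order transition occurs at $t_2=1/\sqrt2$, where the locked stripes are also minimizers. The slope $\partial\min\mathcal E/\partial t_2$ drops there by at least $8\sqrt2/3$, in every such volume.

*Proof.* Here $\lambda=1/4$, which equals $2/\kappa^2$ at $\kappa^2=8$. At that point $\Omega=3$, and Eq. (22) becomes

$$\det Q=\tfrac12c^2(1\mp c)(7\mp c)\ge0 .$$

The determinant is concave in $w$, so $Q\ge0$. Both the uniform state and the stripes are zero modes of $Q$ with constant density. They therefore minimize the kinetic and interaction energies separately, as in the Luttinger-Tisza method [14].

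Interpolation with Eq. (21) gives uniqueness for $\kappa^2<8$. For $\kappa^2>8$ we have $\min\mathcal E\le e_S$, because the horizontal hopping vanishes at $p=\pi/2$. The slope of $e_S$ at the transition is $-8\sqrt2/3$. ∎

## VI. Validity of the mean-field description

We now return to the quantum Hamiltonian (1), with $N=nL^2$ bosons and $U=g/n$. Let $E_0$ be its lowest energy and $\langle\cdot\rangle_0$ the normalized trace over its ground space. Put $\hat M_X=(\hat a_X^\dagger\hat a_X-\hat b_X^\dagger\hat b_X)/2n$.

**Theorem 5.** Fix $t_2$ and $g$ as in Theorem 1(a), off the line (11). Let $L^2\ge n\ge1$, and let $X\ne Y$ be at distance $\ell$. Then

$$
\begin{aligned}
E_0/N&=e_*+O(1/n),\\
\langle\hat M_X\hat M_Y\rangle_0&=\sigma+O(n^{-1/2}+\ell^2/n),\\
\frac1{2n}\mathrm{Re}\langle\hat a_X^\dagger\hat a_Y+\hat b_X^\dagger\hat b_Y\rangle_0&=\cos K(m_Y-m_X)+O(\ell/\sqrt n).
\end{aligned}
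$$

The constants do not depend on $L$, $n$ or $\ell$.

*Proof.* We use the coherent-state (Husimi) measure of the ground state, as in Ref. [17], with amplitudes rescaled by $\sqrt n$. Its expectation $\mathbb E$ is translation invariant and reproduces antinormally ordered products. Thus

$$\mathbb E\rho=1+\frac1n,\qquad \mathbb E\,\mathcal E=\frac{E_0}N+\frac{2g}n+\frac g{n^2}.$$

Equation (14) then gives $E_0/N=e_*+\mathbb EF+O(1/n)$.

Placing all bosons in the plane wave with the nearest allowed momentum gives $E_0/N\le e_*+C/L^2$. Since $F\ge0$, the energy estimate follows, and $\mathbb EF\le C/n$. For $X\ne Y$, the two correlators equal $\mathbb E\,M_XM_Y$ and $\mathbb E\,\mathrm{Re}\,\Phi_X^\dagger\Phi_Y$.

Let $\kappa>\kappa_c$. Equations (15) and (17) give $\mathbb E(|r|^2+|D|^2)\le C/n$. Because $\det T=1$, the map $T$ preserves $M$. For neighboring sites, therefore,

$$(M_{X+e_\pm}-M_X)^2\le C(\rho_X+\rho_{X+e_\pm})|r|^2\le C\big(|r|^2+|D_X|^2+|D_{X+e_\pm}|^2\big).$$

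The last step follows by treating separately the cases where the two densities sum to at most $4$ and to more than $4$. Summing along a path gives $\mathbb E(M_X-M_Y)^2\le C\ell^2/n$. Also $M^2=4\det S=\sigma+O(|D|+|D|^2)$. These two facts prove the second estimate.

For $K>0$, all powers of $T$ are uniformly bounded. Hence $\Phi_Y=T^{m_Y-m_X}\Phi_X$ up to an error of root mean square $O(\ell/\sqrt n)$. The third estimate follows from

$$\mathrm{Re}\,\Phi^\dagger T^m\Phi=\mathrm{tr}(T^mS)=\cos Km+O(|D|).$$

For $\kappa<\kappa_c$, the interpolation of Sec. III E shows that expression (21) has expectation $O(1/n)$. It controls $M^2$ and $|\Phi_{X+e_\pm}-\Phi_X|^2$. This gives both estimates with $\sigma=K=0$. ∎

## VII. Conclusion

We have determined the exact mean-field ground states of the anisotropic Haldane model in three regions: the uniform phase, the polarized plane-wave phase and a locked stripe phase. The second-order transition of Ref. [4] is now established without an ansatz at weak coupling, on the exact line (11). Its plane-wave window is sharp as $g\to0$. That transition is preempted for $Un\ge3t_1/5$, and the relative phase at large $t_2$ is locked by the interaction.

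Several questions remain open. We have not computed the constants $g_0$ and $C_0$, and we have not found the exact minimizers between the plane-wave and locked regions. In Theorem 3(b) we have not shown that the size of the jump stays positive as $L\to\infty$, although Theorem 4 gives this for a nearby drive. Theorem 5 establishes order over distances $\ell\ll\sqrt n$, and not true long-range order at fixed filling. Finally, all results concern the effective Hamiltonian, so corrections at finite drive frequency are not included.

## Appendix A: The kinetic energy controls the recurrence

Let $\Delta=(c-\cos K)^2+1-w$. We use the representatives $c\ge0$ in Sec. III and $w\ge0$ in Sec. IV. In both cases $\nu$ and $\kappa/\Omega$ are bounded above and below, and two facts hold.

First, $\det Q\ge\Omega^2\Delta/C$. In Sec. IV this is Eq. (23). In Sec. III, $\cos K=t/2\tau$ is bounded below. The bound then follows from Eq. (13) by considering $c\ge\frac12\cos K$ and $c<\frac12\cos K$ separately.

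Second, by Eqs. (3) and (4), the second row of $Q$ equals $(i\kappa s,\ \kappa/\nu)+O(\Omega\sqrt\Delta)$.

Fix $k$ and a vector $\Phi=(u,v)^T$, and put $\varepsilon^2=\Phi^\dagger Q\Phi/\Omega$. Since $\mathrm{tr}\,Q=2\Omega$, we have

$$Q\ge\frac{\det Q}{2\Omega},\qquad Q^2\le2\Omega Q .$$

The first inequality gives $\sqrt\Delta\,|\Phi|\le C\varepsilon$. The second gives $|Q\Phi|\le C\Omega\varepsilon$. Hence $\xi=isu+v/\nu$ is $O(\varepsilon)$.

The two components of $(e^{ip}-T)\Phi$ are

$$(c-\cos K)u+\xi,\qquad \nu(\cos^2K-c^2)u+(c-\cos K)v+i\nu s\,\xi .$$

Both are $O(\varepsilon)$. Replacing $e^{ip}$ by $e^{i(p\pm q)}$ adds a term of size $\sqrt{2(1-w)}\,|\Phi|=O(\varepsilon)$. Summing over $k$ proves Eq. (17).

## Appendix B: Local stability of the uniform state

Write $\Phi=(1+u_1+iu_2,\ v_1+iv_2)^T$ with real fields. After subtracting the chemical-potential term, the second variation of $\mathcal E$ is

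$$\langle\delta\Phi^\dagger(3+\mathsf H_1)\delta\Phi\rangle+2g\langle u_1^2+v_2^2\rangle .$$

At $k=0$, its only zero mode is the global phase $u_2$. At other momenta, multiplying the $v$ components by a phase turns it into

$$\begin{pmatrix}d_1+2g&0&x_1&x_2\\0&d_1&-x_2&x_1\\x_1&-x_2&d_2&0\\x_2&x_1&0&d_2+2g\end{pmatrix},$$

where $d_1=2-2cw$, $d_2=4+2cw$, $x_1=\kappa sw$ and $x_2=2c\sin q$.

Put $Z=d_1d_2-x_1^2-x_2^2$ and $z=s^2w^2$. Using $d_1+d_2=6$, the determinant is

$$Z^2+(12g+4g^2)Z+4g^2\kappa^2z .$$

We have

$$d_1d_2-x_2^2=9-|1+2ce^{iq}|^2\ge4(1-|c|)(2+|c|)\ge6s^2 .$$

For $\kappa<\kappa_c$ it follows that $Z\ge(6-\kappa^2)z\ge-2g$. The determinant increases with $Z$ in this range, so it is at least

$$(6-\kappa^2)^2z^2+12g\,(6+2g-\kappa^2)\,z .$$

This is positive when $z>0$. When $z=0$ and $k\ne0$, we have $Z>0$, and the determinant is again positive. The matrix is positive definite at $\kappa=0$. By continuity it remains so for all $\kappa<\kappa_c$.
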